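\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sw}{sw}

\title{Binomial Voting Meets Expectations:\\ Optimal Distribution-Independent Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When voter utilities are drawn i.i.d.\ from an unknown distribution on $[0,1]$ with median $\nu$, binomial voting is known to secure a $\nu/2$ fraction of the best expected welfare. We show that it secures $\nu/(1+\nu)$, and that no deterministic rule can guarantee more for any $\nu$, even if it is told $\nu$. The same guarantee holds for expected distortion up to a factor $1-O(1/n)$, where $n$ is the number of voters. We also determine the optimal deterministic guarantee for any finite set of known quantiles, and for symmetric distributions, where it is $2/5$. Randomized rules can do far better.
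\end{abstract}

\section{Introduction}

A ranked ballot says which of two alternatives a voter prefers, but not by how much. A rule that sees only rankings may therefore miss the alternative with the highest total utility. The \emph{distortion} framework of \citet{PR06} measures this loss, usually against the least favorable utilities that fit the ballots.

\citet{GKPSZ23} proposed a less pessimistic test. The rankings remain adversarial, but the utilities behind them are drawn from a distribution, and the rule must be \emph{distribution independent}: it does not know which one. They introduced a scoring rule, \emph{binomial voting}, and their main theorem says that it obtains a $\nu/2$ fraction of the best expected welfare, where $\nu$ is the median utility. No matching impossibility accompanies this theorem, so it leaves open whether the analysis or the rule can be improved.

Our aim is to \textbf{find the best guarantee that a distribution-independent rule can offer}. It turns out that the analysis can be improved, and that among deterministic rules the rule cannot.

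\subsection{Our Results}

In Section~\ref{sec:transfer} we show that the expected distortion of every alternative is proportional to its expected welfare, up to an error of one unit of utility. This turns welfare guarantees into distortion guarantees at an explicit rate, for any number of alternatives.

Section~\ref{sec:binomial} contains our main result. Binomial voting obtains a $\frac{\nu}{1+\nu}$ fraction of the best expected welfare, and for every $\nu\in(0,1]$ this is optimal among all deterministic rules. One rule is thus optimal for all medians at once. For expected distortion, its guarantee is at least $\frac{\nu}{1+\nu+2/n}$ with $n$ voters, and $\frac{\nu}{1+\nu}$ is again an upper bound for all deterministic rules. More generally, we find the exact optimum when any finite set of quantiles is known, and show that generalized binomial voting attains it.

Section~\ref{sec:beyond} addresses two questions left by \citet{GKPSZ23}. For symmetric distributions, they placed the optimal guarantee between $1/3$ and $1/\sqrt3$. We prove that it is $2/5$. For arbitrary distributions and $m$ alternatives, they conjectured that no rule beats the guarantee $\max\{1/n,1/m\}$ of plurality. We confirm this asymptotically for deterministic rules and refute it for randomized ones, which can guarantee $1/(1+\ln m)$.

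\subsection{Related Work}

For a known distribution, expected welfare is maximized by the scoring rule whose scores are the expected order statistics \citep{ABF11,BCHL15}. \citet{AM26} extend this, asymptotically, to other welfare functions. \citet{CF23} average over the rankings as well as the utilities, and study mechanisms that query utilities. \citet{CGH26} obtain tight prior-independent bounds for matching. We know of no improvement to the bounds of \citet{GKPSZ23} in their model.

That paper is the closest to ours. The model, binomial voting, its generalization and top-half approval all come from it, as does the lower bound on the winner's welfare in Theorems~\ref{thm:bin} and~\ref{thm:gen}. We add an upper bound on the welfare of the winner's rivals, and impossibility results that match. Our randomized rules apply the $q$-approval fallback bargaining of \citet{BK01} with a random quota. Drawing a threshold on a logarithmic scale is a standard idea from online search \citep{EFKT01}, and \citet{CF23} use random thresholds for queries.

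\section{Model and Preliminaries}

There are $n$ voters and $m\ge2$ alternatives. A \emph{preference profile} lists a ranking for each voter, and $r_{ij}$ is the position of alternative $j$ for voter $i$, with $1$ the best. Fix a distribution $\D$ on $[0,1]$ with mean $\mu>0$. Each voter independently takes $m$ independent draws from $\D$, and $u_{ij}$ is the $r_{ij}$th largest draw of voter $i$.

\subsection{Expected Welfare and Expected Distortion}

Let $\sw(j)=\sum_i u_{ij}$ and $M=\max_j\sw(j)$. The \emph{expected welfare} (per voter) and the \emph{expected distortion} of $j$ are
\[
W_j=\tfrac1n\,\E[\sw(j)],\qquad D_j=\E\bigl[\sw(j)/M\bigr].
\]
Here $0/0$ may be given any fixed value in $[0,1]$. Larger is better for both quantities. Write $W^*=\max_jW_j$ and $D^*=\max_jD_j$.

Following \citet{GKPSZ23}, a rule is an \emph{$\alpha$-EWMR} (expected-welfare-maximizing rule) for $\D$ if its winner $j$ satisfies $W_j\ge\alpha W^*$ on every profile. It is an \emph{$\alpha$-EDMR} (expected-distortion-maximizing rule) if $D_j\ge\alpha D^*$ on every profile. For a randomized rule, the left-hand sides are averaged over the winner. Ties may be broken arbitrarily throughout.

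\subsection{Two Formulas for Expected Welfare}

The \emph{quantile function} of $\D$ is $G(p)=\sup\{y:\Pr_{X\sim\D}(X\le y)\le p\}$ for $0<p<1$, and the \emph{largest median} is $\nu=G(1/2)$. We may write $u_{ij}=G(U_{ij})$, where $U_{ij}$ is the $r_{ij}$th largest of $m$ uniform draws from $[0,1]$. The \emph{position law} $\lambda_j$ is the law of $U_{ij}$ for a uniformly random voter $i$. It depends only on the profile, and
\begin{equation}\label{eq:law}
W_j=\int G\,d\lambda_j,\qquad \frac1m\sum_j\lambda_j=\mathrm{Unif}[0,1].
\end{equation}
In particular, the $W_j$ average to $\mu$. So $W^*\ge\mu$, and also $\mu\ge\nu/2$.

For $0\le k\le m$, let $a_j(k)$ be the fraction of voters who rank $j$ in their top $k$. Let $e_k$ be the expectation of the $k$th largest of $m$ draws from $\D$, with $e_0=1$ and $e_{m+1}=0$. Put $w_k=e_k-e_{k+1}$. Summation by parts gives
\begin{equation}\label{eq:approval}
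W_j=\sum_{k=0}^m w_k\,a_j(k),\qquad w_k\ge0,\qquad \sum_{k=0}^m w_k=1 .
\end{equation}

\section{From Expected Welfare to Expected Distortion}\label{sec:transfer}

\citet[Theorem~4.2]{GKPSZ23} use concentration to relate the two objectives in the limit. A correlation inequality relates them for all $n$ and $m$.

\begin{thm}\label{thm:transfer}
Fix a profile and a distribution, and let $\gamma=\E[1/(M+1)]$. Every alternative $j$ satisfies
\[
\gamma\, nW_j\le D_j\le\gamma\,(nW_j+1).
\]
Consequently
\begin{equation}\label{eq:transfer}
\max\Bigl\{W_j,\ \frac{W_j}{W^*+1/n}\Bigr\}\le\frac{D_j}{D^*}\le\frac{W_j+1/n}{W^*},
\end{equation}
and every $\alpha$-EWMR is an $\alpha\frac{\mu n}{\mu n+1}$-EDMR.
\end{thm}

\begin{proof}
Let $M_{-i}=\max_l\sum_{i'\ne i}u_{i'l}$. This is independent of $u_{ij}$, and $M_{-i}\le M\le M_{-i}+1$. Hence
\[
D_j\ge\sum_i\E\Bigl[\frac{u_{ij}}{M_{-i}+1}\Bigr]=\sum_i\E[u_{ij}]\;\E\Bigl[\frac1{M_{-i}+1}\Bigr]\ge\gamma\, nW_j .
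\]

For the upper bound we use Harris's inequality \citep{Harris60}: if $\varphi$ and $\psi$ are bounded functions of independent real random variables, with $\varphi$ nondecreasing and $\psi$ nonincreasing in each variable, then $\E[\varphi\psi]\le\E[\varphi]\,\E[\psi]$. Order statistics are nondecreasing in every draw, so $\sw(j)$ and $M$ are nondecreasing functions of the $nm$ independent draws. Since $\sw(j)\le M$,
\[
D_j\le\E\Bigl[\frac{\sw(j)+1}{M+1}\Bigr]\le(nW_j+1)\,\gamma .
\]

These bounds give $\gamma\, nW^*\le D^*\le\gamma(nW^*+1)$. Also $D_j\ge W_j$ because $M\le n$, and $D^*\le1$. Together these prove \eqref{eq:transfer}. The last claim follows from $W^*\ge\mu$.
\end{proof}

\section{Optimal Distribution-Independent Voting}\label{sec:binomial}

\subsection{Binomial Voting}

\begin{definition}[\citealp{GKPSZ23}]
\emph{Binomial voting} gives $\sum_{\ell=k}^m\binom m\ell$ points for each appearance in position $k$, and elects an alternative with the most points.
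\end{definition}

The earlier analysis compares the winner's expected welfare with the trivial bound $W^*\le1$. However, a low winning score means that all the other scores are low too, and this limits $W^*$.

\begin{thm}\label{thm:bin}
Let $\D$ have largest median $\nu$. For all $n$ and $m$, binomial voting is a $\frac{\nu}{1+\nu}$-EWMR and a $\max\bigl\{\frac\nu2,\frac{\nu}{1+\nu+2/n}\bigr\}$-EDMR for $\D$.
\end{thm}

\begin{proof}
Let $b_l=\lambda_l((\frac12,1])$. The $k$th largest of $m$ uniform draws exceeds $\frac12$ with probability $2^{-m}\sum_{\ell\ge k}\binom m\ell$, so the score of $l$ is $2^mn\,b_l$. The winner $j$ therefore has $b_j=b:=\max_lb_l$, and $b\ge\frac12$ by \eqref{eq:law}.

We have $0\le G\le\nu$ below $\frac12$ and $\nu\le G\le1$ above $\frac12$. Thus $\nu b_l\le W_l\le\nu+(1-\nu)b_l$ for every $l$. Using $1\le2b$,
\[
W_j\ge\nu b\ge\frac\nu2,\qquad W^*\le(1+\nu)\,b,\qquad W^*+\frac1n\le\Bigl(1+\nu+\frac2n\Bigr)b .
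\]
The welfare guarantee follows at once, and the distortion guarantee follows from \eqref{eq:transfer}.
\end{proof}

The earlier distortion guarantee was $(\frac12-\epsilon)\nu$, and it required either large $n$, or large $m$ and a smooth distribution \citep[Corollary~5.8]{GKPSZ23}. Theorem~\ref{thm:bin} needs neither hypothesis. Moreover, no deterministic rule has a better constant.

\begin{thm}\label{thm:binneg}
For every $\nu\in(0,1]$ and $\epsilon>0$ there is a profile with the following property. For each alternative $j$, there is a distribution with largest median exactly $\nu$ under which both $W_j/W^*$ and $D_j/D^*$ are at most $\frac{\nu}{1+\nu}+\epsilon$.
\end{thm}

This is a special case of Theorem~\ref{thm:genneg} below. The difficulty is that the rival used to defeat one alternative could itself be elected, so it must be defeated too. We use a chain of rivals. Each is ranked near the top by a fraction $x\le\frac12$ of the voters, and just below the middle by the others. A small shift of the distribution moves its expected welfare from $\nu x$ to $\nu+(1-\nu)x$. Each member of the chain is defeated by the next, which has slightly smaller $x$ and is placed slightly higher, so that it has already benefited from the shift. The chain ends at $x=0$.

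\subsection{Arbitrary Quantile Information}

Fix numbers
\[
0=p_0<p_1<\dots<p_T<p_{T+1}=1,\qquad 0=Q_0\le Q_1\le\dots\le Q_T\le Q_{T+1}=1,
\]
with $Q_T>0$. Let $\mathcal C$ be the class of distributions on $[0,1]$ with $G(p_t)=Q_t$ for $1\le t\le T$.

\begin{definition}[\citealp{GKPSZ23}]
\emph{Generalized binomial voting} elects an alternative maximizing $S_j=\sum_{t=0}^TQ_t\,\lambda_j((p_t,p_{t+1}])$.
\end{definition}

This is the scoring rule of their Definition~5.10, written in terms of position laws. They prove that it is a $\beta$-EWMR on $\mathcal C$, where $\beta=\sum_{t=0}^TQ_t(p_{t+1}-p_t)$. For $x\ge0$, define
\[
\Gamma(x)=\max\Bigl\{\sum_{t=0}^T\pi_tQ_{t+1}\ :\ \pi\text{ is a probability vector with }\sum_{t=0}^T\pi_tQ_t\le x\Bigr\}.
\]
The function $\Gamma$ is nondecreasing, concave and at most $1$. Also $\Gamma(0)>0$, as one sees by putting all the mass on the last $t$ with $Q_t=0$.

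\begin{thm}\label{thm:gen}
For all $n$, $m$ and $\D\in\mathcal C$, generalized binomial voting is a $\frac{\beta}{\Gamma(\beta)}$-EWMR and a $\frac{\beta}{\Gamma(\beta)+1/n}$-EDMR.
\end{thm}

\begin{proof}
On $(p_t,p_{t+1})$ we have $Q_t\le G\le Q_{t+1}$. Taking $\pi_t=\lambda_l((p_t,p_{t+1}])$ gives $S_l\le W_l\le\Gamma(S_l)$ for every $l$. The scores average to $\beta$ by \eqref{eq:law}, so the winning score $S$ is at least $\beta$. The winner has expected welfare at least $S$, while $W^*\le\Gamma(S)$. Since $\Gamma$ is concave and $\Gamma(0)\ge0$, both $x/\Gamma(x)$ and $x/(\Gamma(x)+1/n)$ are nondecreasing. Now use $S\ge\beta$ and \eqref{eq:transfer}.
\end{proof}

The matching impossibility is proved in Appendix~\ref{app:genneg}.

\begin{thm}\label{thm:genneg}
For every $\epsilon>0$ there is a profile such that, for each alternative $j$, some $\D\in\mathcal C$ makes both $W_j/W^*$ and $D_j/D^*$ at most $\frac{\beta}{\Gamma(\beta)}+\epsilon$.
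\end{thm}

For a single quantile $Q=G(p)$, we have $\beta=(1-p)Q$ and $\Gamma(\beta)=Q+(1-Q)(1-p)$. The optimal guarantee is therefore
\[
\frac{(1-p)Q}{1-p(1-Q)},
\]
and the rule that attains it does not depend on $Q$. Setting $p=\frac12$ proves Theorem~\ref{thm:binneg}. As another example, if the three quartiles are $\frac14,\frac12,\frac34$, the earlier guarantee is $\frac38$ and the optimal one is $\frac35$.

\section{Beyond Quantiles}\label{sec:beyond}

\subsection{Symmetric Distributions}

A distribution is \emph{symmetric} if $X$ and $1-X$ have the same law. \emph{Top-half approval}, which maximizes $a_j(\lceil m/2\rceil)$, is a $\frac13$-EWMR for such distributions \citep[Theorem~5.4]{GKPSZ23}. To do better, we overrule it when some alternative stands out.

\begin{definition}
Let $\phi_j(k)=a_j(k)+a_j(m-k)$ for $0\le k\le m$, and let $\Phi=\max_{j,k}\phi_j(k)$. If $\Phi\ge\frac54$, \emph{paired approval} elects an alternative attaining $\Phi$. Otherwise it elects a top-half approval winner.
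\end{definition}

\begin{thm}\label{thm:sym}
For all $n$, $m$ and symmetric $\D$, paired approval is a $\frac25$-EWMR and a $\frac25\cdot\frac{n}{n+2}$-EDMR.
\end{thm}

\begin{proof}
Symmetry gives $e_k+e_{m+1-k}=1$, and hence $w_k=w_{m-k}$. By \eqref{eq:approval}, $W_l=\frac12\sum_kw_k\phi_l(k)$ for every $l$, so $W^*\le\Phi/2$. As $\phi_j(k)=\phi_j(m-k)$, it suffices to show that the winner $j$ has $\phi_j(k)\ge\frac25\Phi$ for every $k\le m/2$.

Suppose $\Phi<\frac54$. The values $a_l(\lceil m/2\rceil)$ average to at least $\frac12$, so
$\phi_j(k)\ge a_j(\lceil m/2\rceil)\ge\frac12\ge\frac25\Phi$.

Suppose $\Phi\ge\frac54$, and let $\Phi=\phi_j(k_0)$ with $k_0\le m/2$. If $k\le k_0$, then $\phi_j(k)\ge a_j(m-k_0)\ge\Phi/2$. If $k_0\le k\le m/2$, then $\phi_j(k)\ge2a_j(k_0)\ge2(\Phi-1)\ge\frac25\Phi$.

The distortion guarantee follows from Theorem~\ref{thm:transfer} with $\mu=\frac12$.
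\end{proof}

In Appendix~\ref{app:symneg} we show that this constant is optimal.

\begin{thm}\label{thm:symneg}
For every $\epsilon>0$ there is a profile such that, for each alternative $j$, some symmetric distribution makes both $W_j/W^*$ and $D_j/D^*$ at most $\frac25+\epsilon$.
\end{thm}

\subsection{Arbitrary Distributions}

Plurality is a $\max\{1/n,1/m\}$-EWMR for every distribution, and \citet[Section~6.3]{GKPSZ23} conjecture that no rule does better. This cannot hold for every $n$ and $m$, since they show that majority is exactly optimal when $m=2$. For deterministic rules it does hold asymptotically, as we prove in Appendix~\ref{app:plur}.

\begin{thm}\label{thm:plur}
Let $K$ be an integer with $4\le K<m$. If a deterministic rule for $n$ voters and $m$ alternatives is an $\alpha$-EWMR for all Bernoulli distributions, then
\[
\alpha\le\frac{\frac1n\bigl\lceil\frac{n}{m-K}\bigr\rceil+e^{-K/6}}{1-e^{-K/16}} .
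\]
\end{thm}

Take $K=\lceil12\ln m\rceil$ and let $m\to\infty$. The bound is $(1+o(1))/n$ if $n\le m-K$, and it is $(1+o(1))/m$ if $n/m\to\infty$.

Randomization does not help when $\D$ is known \citep[Appendix~A]{GKPSZ23}, but it helps greatly when $\D$ is unknown.

\begin{definition}
Let $a^*(k)=\max_ja_j(k)$. Given a \emph{quota} $x\in(0,1]$, find the least $k$ with $a^*(k)\ge x$, and let $j(x)$ be an alternative attaining $a^*(k)$.
\begin{itemize}
\item For $\theta\in(0,1)$, let $c_\theta=1/(1+\ln(1/\theta))$. The rule $R_\theta$ elects a uniformly random alternative with probability $c_\theta$. Otherwise it elects $j(x)$, with the remaining probability spread over $x\in[\theta,1]$ with density $c_\theta/x$.
\item The rule $R$ elects $j(x)$, where $x$ has density $1/(x\ln^2(e/x))$ on $(0,1]$.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:rand}
For all $n$ and $m$:
\begin{enumerate}
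\item[(a)] $R_{1/m}$ is a $\frac1{1+\ln m}$-EWMR for every distribution.
\item[(b)] $R$ is a $\frac1{(2+\ln(1/\mu))^2}$-EWMR for every distribution, where $\mu$ is its mean.
\item[(c)] $R_\theta$ is a $c_\theta$-EWMR for every distribution with mean at least $\theta$.
\end{enumerate}
Moreover, if a randomized rule is an $\alpha$-EWMR for all $n$, $m$ and all distributions with mean exactly $\theta$, then $\alpha\le c_\theta$.
\end{thm}

The proof is in Appendix~\ref{app:rand}. Since $\mu\ge\nu/2$, the distribution-independent rule $R$ guarantees $(2+\ln(2/\nu))^{-2}$. For small $\nu$, this is far above the deterministic optimum $\nu/(1+\nu)$.

\section{Discussion}

\subsection{Limitations}

Our deterministic bounds for quantile classes and symmetric distributions are exact for expected welfare. For expected distortion they are exact only as $n\to\infty$. In particular, we have not determined whether the term $2/n$ in Theorem~\ref{thm:bin} can be removed. Some loss is unavoidable in Theorem~\ref{thm:transfer}, because maximizing expected welfare can give poor expected distortion \citep[Theorem~4.1]{GKPSZ23}.

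Our impossibility results use many alternatives, so better guarantees may exist for a fixed $m$. We also inherit the assumption that utilities are i.i.d.

\subsection{Extensions}

Theorem~\ref{thm:rand} identifies the optimal randomized guarantee when the mean is known. The exact randomized optimum for a known median, and for symmetric distributions, remains open.

\begin{thebibliography}{99}

\bibitem[Apesteguia et~al.(2011)]{ABF11}
J.~Apesteguia, M.~A. Ballester, and R.~Ferrer.
On the justice of decision rules.
\emph{Review of Economic Studies}, 78(1):1--16, 2011.

\bibitem[Armstrong and Mattei(2026)]{AM26}
B.~Armstrong and N.~Mattei.
Optimal voting: Beyond a utilitarian view.
arXiv:2610.33293, 2026.

\bibitem[Boutilier et~al.(2015)]{BCHL15}
C.~Boutilier, I.~Caragiannis, S.~Haber, T.~Lu, A.~D. Procaccia, and O.~Sheffet.
Optimal social choice functions: A utilitarian view.
\emph{Artificial Intelligence}, 227:190--213, 2015.

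\bibitem[Brams and Kilgour(2001)]{BK01}
S.~J. Brams and D.~M. Kilgour.
Fallback bargaining.
\emph{Group Decision and Negotiation}, 10:287--316, 2001.

\bibitem[Caragiannis and Fehrs(2023)]{CF23}
I.~Caragiannis and K.~Fehrs.
Beyond the worst case: Distortion in impartial culture electorates.
arXiv:2307.07350, 2023.

\bibitem[Caragiannis et~al.(2026)]{CGH26}
I.~Caragiannis, V.~Gkatzelis, and S.~Homrighausen.
The distortion of prior-independent $b$-matching mechanisms.
arXiv:2602.11404, 2026.

\bibitem[El-Yaniv et~al.(2001)]{EFKT01}
R.~El-Yaniv, A.~Fiat, R.~M. Karp, and G.~Turpin.
Optimal search and one-way trading online algorithms.
\emph{Algorithmica}, 30:101--139, 2001.

\bibitem[Gonczarowski et~al.(2023)]{GKPSZ23}
Y.~A. Gonczarowski, G.~Kehne, A.~D. Procaccia, B.~Schiffer, and S.~Zhang.
The distortion of binomial voting defies expectation.
In \emph{NeurIPS}, 2023. arXiv:2306.15657.

\bibitem[Harris(1960)]{Harris60}
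T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem[Procaccia and Rosenschein(2006)]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents}, pages 317--331, 2006.

\end{thebibliography}

\appendix

\section{Profiles with Prescribed Position Laws}

By \eqref{eq:law}, position laws must average to the uniform distribution. When $m$ is large, a bounded number of alternatives can escape this constraint. We record this in the form that we need.

A \emph{design} consists of the following data.
\begin{itemize}
\item \emph{Ordinary types} $\kappa_1,\dots,\kappa_B$. These are probability measures on $[0,1]$ whose average is uniform. Their densities are piecewise constant, with rational values and breakpoints.
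\item Finitely many \emph{special types}. These are finitely supported probability measures on $(0,1)$.
\item A finite set $\mathcal G$ of nondecreasing, right-continuous step functions from $[0,1]$ to $[0,1]$, none of which jumps at an atom of a special type.
\end{itemize}
Each $G\in\mathcal G$ is the quantile function of a distribution on $[0,1]$. For a type $\tau$, write $\tau(G)=\int G\,d\tau$.

\begin{lemma}\label{lem:realize}
For every design and $\xi>0$, there are a profile and an assignment of a type $\tau_j$ to each alternative $j$, using every type, such that $|\int G\,d\lambda_j-\tau_j(G)|\le\xi$ for all $j$ and all $G\in\mathcal G$.
\end{lemma}

\begin{proof}
Let $m_0$ be a large multiple of $B$, and create $m_0/B$ alternatives of each ordinary type. Put
\[
P_{jr}=\tau_j\Bigl(\Bigl[1-\frac r{m_0},\,1-\frac{r-1}{m_0}\Bigr]\Bigr),\qquad 1\le j,r\le m_0 .
\]
This matrix is rational. It is doubly stochastic because the ordinary types average to the uniform distribution. By the Birkhoff--von Neumann theorem, it is a convex combination of permutation matrices with rational coefficients. So there is a profile in which a fraction $P_{jr}$ of the voters rank $j$ in position $r$. Replicate the voters so that $n\ge m_0$.

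Now add one alternative for each special type $\rho$, one at a time. Partition the voters into groups indexed by the atoms $u$ of $\rho$, with sizes within $1$ of $n\rho(\{u\})$. The group of $u$ inserts the new alternative in position $\lceil(1-u)m_0\rceil$. Each insertion changes any other position by at most one, and the number of insertions does not depend on $m_0$.

Let $m_0\to\infty$. For a uniformly random voter $i$, the law of $1-r_{ij}/m$ converges weakly to $\tau_j$, uniformly over the alternatives of each type. The $r$th largest of $m$ uniform draws has mean $1-r/(m+1)$ and variance at most $1/m$. Hence $\lambda_j$ converges to $\tau_j$ in the same sense. Each $G\in\mathcal G$ is bounded and continuous $\tau_j$-almost everywhere, so the integrals converge.
\end{proof}

Say that a type $\tau$ is \emph{$c$-beaten} if there are $G\in\mathcal G$ and a type $\tau'$ with $\tau'(G)>0$ and $\tau(G)\le c\,\tau'(G)$.

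\begin{cor}\label{cor:beaten}
Suppose that every type of a design is $c$-beaten, and let $\epsilon>0$. There is a profile such that, for each alternative $j$, some $G\in\mathcal G$ makes both $W_j/W^*$ and $D_j/D^*$ at most $c+\epsilon$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:realize} with small $\xi$ gives $W_j/W^*\le c+\epsilon/2$. Replicating the voters leaves every $W_j$ unchanged and makes $n$ as large as we like. Now apply the upper bound in \eqref{eq:transfer}.
\end{proof}

\section{Proof of Theorem~\ref{thm:genneg}}\label{app:genneg}

Fix an integer $L\ge1$ and $\delta>0$ with $(L+1)\delta<\min_t(p_{t+1}-p_t)$.

\paragraph{Distributions.}
Let $H(v)=Q_t$ for $v\in[p_t,p_{t+1})$ and $0\le t\le T$, and let $H(v)=1$ for $v\ge1$. For $0\le s\le L+1$, define
\[
G_s(u)=H(u+s\delta).
\]
Then $G_s(p_t)=Q_t$ for $1\le t\le T$, so the corresponding distribution lies in $\mathcal C$. Its mean is $\beta+s\delta$, since the shift moves mass $s\delta$ from the value $0$ to the value $1$.

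\paragraph{Types.}
There is a single ordinary type $\kappa$, the uniform distribution. Thus $\kappa(G_s)=\beta+s\delta$.

Let $\pi^*$ attain the maximum that defines $\Gamma(\beta)$, and let $\pi^\circ$ attain the maximum that defines $\Gamma(0)$. For $0\le s\le L$, put $x_s=s/L$. The special type $\rho_s$ has mass $x_s\pi^*_t+(1-x_s)\pi^\circ_t$ at the point
\[
p_{t+1}-(s+\tfrac12)\delta,\qquad 0\le t\le T .
\]
By the choice of $\delta$, these points lie in $(0,1)$ and none is a jump of any $G_{s'}$. At such a point, $G_s$ equals $H(p_{t+1}-\delta/2)=Q_t$, while $G_{s+1}$ equals $H(p_{t+1}+\delta/2)=Q_{t+1}$. Therefore
\begin{equation}\label{eq:chain}
\rho_s(G_s)\le x_s\beta,\qquad
\rho_s(G_{s+1})=x_s\Gamma(\beta)+(1-x_s)\Gamma(0)\ge\max\{x_s\Gamma(\beta),\,\Gamma(0)\}.
\end{equation}

\paragraph{Every type is beaten.}
For the ordinary type, use $G_{L+1}$:
\[
\frac{\kappa(G_{L+1})}{\rho_L(G_{L+1})}=\frac{\beta+(L+1)\delta}{\Gamma(\beta)} .
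\]
For $\rho_s$ with $1\le s\le L$, use $G_s$. By \eqref{eq:chain},
\[
\frac{\rho_s(G_s)}{\rho_{s-1}(G_s)}\le\frac{x_{s-1}\beta+\beta/L}{\max\{x_{s-1}\Gamma(\beta),\,\Gamma(0)\}}\le\frac{\beta}{\Gamma(\beta)}+\frac{\beta}{L\,\Gamma(0)} .
\]
Finally, $\rho_0(G_0)=0$ while $\kappa(G_0)=\beta>0$.

Choose $L$ large and then $\delta$ small. Every type is then $(\beta/\Gamma(\beta)+\epsilon/2)$-beaten, and Corollary~\ref{cor:beaten} applies. \qed

\section{Proof of Theorem~\ref{thm:symneg}}\label{app:symneg}

Fix integers $B,L\ge1$, and put $\delta=1/(2B+2)$ and $\eta=\delta/(L+1)$. Note that $B\delta=\frac12-\delta$.

\paragraph{Distributions.}
For $0<q\le\frac12$, let $G_q$ equal $0$ on $[0,q)$, equal $\frac12$ on $[q,1-q)$, and equal $1$ on $[1-q,1]$. The corresponding distribution is symmetric. We use the values $q=g\delta$ for $1\le g\le B$, and $q=\frac12-s\eta$ for $0\le s\le L$.

\paragraph{Types.}
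For $1\le g\le B$, the ordinary type $\kappa_g$ has density
\[
\begin{cases}
B&\text{on }[(g-1)\delta,\,g\delta]\text{ and on }[1-(g+1)\delta,\,1-g\delta],\\
1&\text{on }[\frac12-\delta,\frac12]\text{ and on }[1-\delta,1],\\
0&\text{elsewhere.}
\end{cases}
\]
Its total mass is $2B\delta+2\delta=1$. As $g$ varies, the intervals in the first line tile $[0,\frac12-\delta]$ and $[\frac12,1-\delta]$. So the ordinary types average to the uniform distribution.

For $0\le s\le L$, put $x_s=s/(4L)$. The special type $\rho_s$ has mass $x_s$ at $1-\delta/2$, and mass $1-x_s$ at $\frac12-(s+\frac12)\eta$. The second point lies in $(\frac12-\delta,\frac12)$. None of the chosen functions jumps at these atoms.

\paragraph{Every type is beaten.}
For $\kappa_g$, take $q=g\delta$. The function $G_q$ is $0$ on $((g-1)\delta,g\delta)$. It is $\frac12$ on $(\frac12-\delta,\frac12)$ and on $(1-(g+1)\delta,1-g\delta)$. It is $1$ on $(1-\delta,1)$. Hence
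\[
\kappa_g(G_q)=\frac{B\delta+\delta}{2}+\delta=\frac14+\delta,\qquad
\rho_L(G_q)=\frac14+\frac34\cdot\frac12=\frac58,
\]
and the ratio is $\frac25+\frac85\delta$.

For $\rho_s$ with $1\le s\le L$, take $q=\frac12-s\eta$. The lower atom of $\rho_s$ lies below $q$, and the lower atom of $\rho_{s-1}$ lies in $(q,1-q)$. Since $x_{s-1}\le\frac14$,
\[
\frac{\rho_s(G_q)}{\rho_{s-1}(G_q)}=\frac{x_s}{(1+x_{s-1})/2}\le\frac{2x_{s-1}}{1+x_{s-1}}+\frac1{2L}\le\frac25+\frac1{2L}.
\]
Finally, $\rho_0(G_{1/2})=0$ while $\rho_L(G_{1/2})=\frac14$.

Take $B$ and $L$ large and apply Corollary~\ref{cor:beaten}. \qed

\section{Proof of Theorem~\ref{thm:plur}}\label{app:plur}

Call $K$ of the alternatives \emph{compromises}. All voters rank them in positions $2,\dots,K+1$, in the same order. Spread the first places as evenly as possible over the other $m-K$ alternatives, and fill the remaining positions arbitrarily. Under the Bernoulli distribution with mean $q$, we have $e_r=\Pr(Z\ge r)$, where $Z\sim\mathrm{Bin}(m,q)$.

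Suppose that the rule elects a compromise $j$. Then $W_j\le e_2\le\binom m2q^2$ and $W^*\ge q$, so the ratio tends to $0$ as $q\to0$.

Suppose that it elects some other alternative $j$. Take $q=K/(2m)$, so that $\E[Z]=K/2$. Chernoff's bounds give $\Pr(Z\ge K)\le e^{-K/6}$ and $\Pr(Z\le K/4)\le e^{-K/16}$. Every voter ranks $j$ either first or below position $K+1$. The leading compromise is always second, and $K/4\ge1$. Therefore
\[
W_j\le\frac1n\Bigl\lceil\frac n{m-K}\Bigr\rceil+e^{-K/6},\qquad W^*\ge\Pr(Z\ge2)\ge1-e^{-K/16},
\]
which gives the stated bound. \qed

\section{Proof of Theorem~\ref{thm:rand}}\label{app:rand}

Let $J$ be the random winner. Since $a_j(k)$ is nondecreasing in $k$, the definition of $j(x)$ gives
\begin{equation}\label{eq:quota}
a_{j(x)}(k)\ge x\quad\text{whenever }x\le a^*(k).
\end{equation}
By \eqref{eq:approval}, we also have $W^*\le\sum_kw_k\,a^*(k)$.

\paragraph{Parts (a) and (c).}
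A uniformly random alternative has expected approval share $k/m$ at level $k$. Integrating \eqref{eq:quota} against the density $c_\theta/x$ shows that, under $R_\theta$,
\[
\E[a_J(k)]\ge c_\theta\Bigl(\frac km+a^*(k)-\theta\Bigr).
\]
If $\theta=1/m$, this gives $\E[a_J(k)]\ge c_\theta\, a^*(k)$ for $k\ge1$, and the same inequality is trivial for $k=0$. Summing with weights $w_k$ proves (a).

For general $\theta$, note that $\sum_kw_k\,k/m$ is the average of the $W_j$, which is $\mu$. Summing with weights $w_k$ gives $\E[W_J]\ge c_\theta(\mu+W^*-\theta)$, which proves (c).

\paragraph{Part (b).}
Let $\Psi(y)=\int_0^y\ln^{-2}(e/x)\,dx$. This function is increasing and convex on $[0,1]$. Under $R$, \eqref{eq:quota} gives $\E[a_J(k)]\ge\Psi(a^*(k))$. By Jensen's inequality,
\[
\E[W_J]\ge\sum_kw_k\Psi(a^*(k))\ge\Psi(W^*).
\]
Using Jensen's inequality again, with $\int_0^1\ln(1/v)\,dv=1$,
\[
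\frac{\Psi(y)}y=\int_0^1\frac{dv}{(1+\ln(1/y)+\ln(1/v))^2}\ge\frac1{(2+\ln(1/y))^2}.
\]
Take $y=W^*\ge\mu$.

\paragraph{Optimality of $c_\theta$.}
Fix an integer $L\ge1$ and $\delta>0$ with $(L+1)\delta<1-\theta$. For $0\le s\le L$, put $y_s=\theta^{1-s/L}$ and $v_s=\theta/(\theta+s\delta)$. Let $G_s$ equal $v_s$ on $[1-\theta-s\delta,1]$ and $0$ elsewhere. The corresponding distribution has mean $\theta$.

The only ordinary type $\kappa$ is uniform. For $1\le t\le L$, the special type $\rho_t$ has mass $y_t$ at $1-\theta-(t-\frac12)\delta$, and its remaining mass at $\delta/2$. Then $\kappa(G_s)=\theta=y_0$. Also $\rho_t(G_s)$ equals $v_sy_t$ if $t\le s$, and $0$ otherwise.

Run the given rule on the profile from Lemma~\ref{lem:realize}. Let $z_0$ be the probability that it elects an ordinary alternative, and $z_t$ the probability that it elects type $\rho_t$. Let $\delta,\xi\to0$ along a sequence on which the vector $z$ converges. Then $v_s\to1$, and the guarantee under $G_s$ becomes
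\[
V_s:=\sum_{t=0}^sz_ty_t\ge\alpha y_s,\qquad 0\le s\le L .
\]
Summation by parts gives
\[
1=\sum_{t=0}^Lz_t=\frac{V_L}{y_L}+\sum_{s=0}^{L-1}V_s\Bigl(\frac1{y_s}-\frac1{y_{s+1}}\Bigr)\ge\alpha\bigl(1+L(1-\theta^{1/L})\bigr).
\]
As $L\to\infty$, the right-hand side tends to $\alpha(1+\ln(1/\theta))$. Hence $\alpha\le c_\theta$. \qed

\end{document}
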